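# A short proof of global solvability for a degenerate migration–consumption system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Winkler's existence and entropy theorems for $u_t=\Delta(u\phi(v))$, $v_t=\Delta v-uv$ with $\phi(0)=0$, in every dimension. One application of the maximum principle shows that $v\ge C^{-1}e^{-Ct}$, so the system does not degenerate in finite time. We deduce that the local classical solution is global. This needs no regularization, no compactness argument, no convexity of the domain and no condition on the rate at which $\phi$ vanishes. The time-uniform bounds then follow from three short energy estimates.

## 1. Known and new results

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded domain with smooth boundary. We study

$$
\begin{cases}
u_t=\Delta(u\phi(v)),\qquad v_t=\Delta v-uv &\text{in }\Omega\times(0,\infty),\\
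\partial_\nu(u\phi(v))=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\qquad v(\cdot,0)=v_0&\text{in }\Omega,
\end{cases}\tag{1}
$$

under the standing assumptions

$$
\begin{gathered}
\phi\in C^0([0,\infty))\cap C^3((0,\infty)),\qquad \phi(0)=0,\qquad \phi>0\text{ on }(0,\infty),\\
u_0,v_0\in W^{1,\infty}(\Omega),\qquad 0\le u_0\not\equiv0,\qquad v_0>0\text{ in }\overline\Omega .
\end{gathered}\tag{A}
$$

We say that $\phi$ has *order* $\alpha$ if
$$
\liminf_{\xi\searrow0}\ \xi^{-\alpha}\phi(\xi)>0
\qquad\text{and}\qquad
\limsup_{\xi\searrow0}\ \xi^{1-\alpha}|\phi'(\xi)|<\infty .
$$

### Previous results

The following statement combines the two main theorems of [13].

**Theorem W** (Winkler). *Assume (A), and let $\Omega$ be convex. In each of the cases (a) and (b) below, (1) has a global weak solution with $u\ge0$ and $v>0$ a.e., with $\int_\Omega u(t)=\int_\Omega u_0$ for a.e. $t$, and with*
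$$
\begin{gathered}
u\in L^\infty((0,\infty);L^1(\Omega)),\\
v\in L^\infty(\Omega\times(0,\infty))\cap L^\infty_{loc}([0,\infty);W^{1,2}(\Omega))\cap L^2_{loc}([0,\infty);W^{2,2}(\Omega)).
\end{gathered}
$$

*(a) If $\phi$ has order $\alpha\in(0,1)$ and $(\phi^{1/\alpha})''\le0$ on some interval $(0,\xi_0)$, then for all $T>0$, with $p=\min\{\frac2{2-\alpha},\frac43\}$,*
$$
\operatorname*{ess\,sup}_{0<t<T}\int_\Omega u\ln u+\int_0^T\!\!\int_\Omega|\nabla(u\phi(v))|^{p}<\infty .
$$

*(b) If $\phi$ has order $\alpha\in[1,2]$, then*
$$
\operatorname*{ess\,sup}_{t>0}\int_\Omega\big(u\ln u+|\nabla v|^2\big)+\int_0^\infty\!\!\int_\Omega\big(v^{\alpha-4}|\nabla v|^4+|\nabla(u\phi(v))|^{4/3}\big)<\infty .
$$

Here "weak" means that both equations hold when tested against functions in $C_0^\infty(\overline\Omega\times[0,\infty))$, after one integration by parts in time and one in space.

I know of no other proof of Theorem W. Global classical solutions were known for $n\le2$ when $\phi$ is smooth with $\phi'(0)>0$ [14], and generalized solutions were constructed in all dimensions in [15]. The recent account in [8] still lists only generalized solvability for strongly degenerate $\phi$.

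### New results

Fix $q=n+4$.

**Theorem 1.** *Assume only (A). Then (1) has a global classical solution*
$$
u,v\in C^0([0,\infty);W^{1,q}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,\infty)).
$$
*It satisfies $u>0$ for $t>0$, $\int_\Omega u(t)=\int_\Omega u_0$, and $C^{-1}e^{-Ct}\le v\le\|v_0\|_\infty$ for some $C>0$.*

**Theorem 2.** *If in addition $\Omega$ is convex and $\phi$ has order $\alpha\in[1,3)$, then*
$$
\sup_{t>0}\int_\Omega\big(u\ln u+|\nabla v^{\alpha/2}|^2\big)+\int_0^\infty\!\!\int_\Omega\big(v^{\alpha-4}|\nabla v|^4+|\nabla(u\phi(v))|^{4/3}\big)<\infty .
$$

These theorems contain Theorem W, as we check in Section 6. They also show that the solution can be taken classical, and that part (a) needs neither convexity nor its two extra hypotheses on $\phi$.

### What is simpler

The proof in [13] consists of 21 lemmas and corollaries. It regularizes both equations, builds a corrected entropy for $\alpha<1$, and proves separate weighted gradient estimates for $\alpha=1$, $1<\alpha<2$ and $\alpha=2$. It then passes to the limit through compactness of $u_\varepsilon v_\varepsilon^2$.

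We use four lemmas and work with the solution of (1) itself. The main new observation is the lower bound in Lemma 1. Case (a) then needs no entropy estimate, and case (b) is a single computation for all $\alpha$. No result of [13] is used.

### Credit for ideas

The time integral $U$ introduced below is familiar from reaction–diffusion theory (see [3]). Laurençot [11] used it to study the large-time behaviour of (1). Fujie and Jiang [5] used comparison with an auxiliary function to exclude degeneracy in the model with signal *production*.

Lemma 2 is a known estimate of Krylov–Safonov type [9]. The idea of proving it from $U_t\ge0$ by comparison with heat equations is taken from Bouton, Desvillettes and Dietert [3]. We include a short proof by a Doeblin-type coupling.

Step 1 of Section 5 is the usual duality estimate, and Step 3 follows [13]. Lemma 4 is an integration by parts of Bakry–Émery type; compare [12].

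## 2. Standard tools and set-up

Besides the maximum principle, we use the following standard facts.

**(F1) Local existence** (Amann [1], [2, §§14–15]). There are $T\in(0,\infty]$ and a classical solution
$$
u,v\in C^0([0,T);W^{1,q}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,T))
$$
of (1) with $v>0$. If $T<\infty$, then $\|u(t)\|_{C^2(\overline\Omega)}+\|v(t)\|_{C^2(\overline\Omega)}+\|1/v(t)\|_\infty$ is unbounded as $t\nearrow T$.

Amann's theory applies because (1) is a divergence-form system with no-flux conditions. Its diffusion matrix $\begin{pmatrix}\phi(v)&u\phi'(v)\\0&1\end{pmatrix}$ is of class $C^2$ and has positive eigenvalues for $(u,v)\in\mathbb R\times(0,\infty)$.

**(F2) Heat kernel bounds** ([7, Chapter 3] for the kernel, [4] for its derivatives). The Neumann heat semigroup $S_\tau$ has a kernel $k_\tau(x,\xi)$ with $\int_\Omega k_\tau(x,\xi)\,d\xi=1$. For every $\tau_0>0$ there is $C$ such that, for $0<\tau\le\tau_0$,
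$$
k_\tau\ge C^{-1}\tau^{-n/2}e^{-C|x-\xi|^2/\tau},\qquad
k_\tau+\sqrt\tau\,|\nabla_xk_\tau|+\tau|\partial_\tau k_\tau|\le C\tau^{-n/2}e^{-|x-\xi|^2/(C\tau)} .
$$

**(F3) Linear Schauder theory** ([10, Theorem IV.5.3], with a cut-off in time). Let $t_0<t_1<T<\infty$ and $0<\theta<1$. Let $z\in C^{2,1}(\overline\Omega\times[t_0,T))$ solve $z_t=a\Delta z+bz+h$ with $\partial_\nu z=0$. Suppose that $\inf a>0$ and that $a,b,h$ have finite $C^{\theta,\theta/2}$ norms on $\overline\Omega\times[t_0,T)$. Then $z$ has finite $C^{2+\theta,1+\theta/2}$ norm on $\overline\Omega\times[t_1,T)$.

**(F4) Convex domains** ([6, Theorem 3.1.1.1]). If $\Omega$ is convex, $w\in C^2(\overline\Omega)$ and $\partial_\nu w=0$, then $\|D^2w\|_2\le\|\Delta w\|_2$.

Let $(u,v)$ be the solution from (F1). Integration gives $\int_\Omega u(t)=\int_\Omega u_0$. Since $u$ and $u\phi(v)$ have the same sign, Kato's inequality gives $\frac d{dt}\int_\Omega|u|\le0$, and hence $u\ge0$. The strong maximum principle gives $u>0$ for $t>0$, and comparison gives $v\le M:=\|v_0\|_\infty$.

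Fix $t_*\in(0,T)$. On $[0,t_*]$, the function $1/v$ is bounded and $u,v$ are bounded in $W^{1,q}$, where $q>\max\{n,4\}$. So this interval contributes a finite amount to every estimate in Theorems 1 and 2. In Sections 3–5 we therefore take $t_*$ as the initial time and assume that

$$u,v\in C^{2,1}(\overline\Omega\times[0,T))\quad\text{and}\quad u,v>0 .$$

After this shift, put $N=\|u_0\|_\infty$ and
$$
U(x,t)=\int_0^t (u\phi(v))(x,s)\,ds .
$$
Then $U\in C^{2,1}(\overline\Omega\times[0,T))$ is nonnegative. Integrating the first equation of (1) in time gives
$$
U_t=u\phi(v),\qquad \Delta U=u-u_0,\qquad \partial_\nu U=0,\qquad U(\cdot,0)=0. \tag{2}
$$

## 3. The signal does not vanish

**Lemma 1.** *There is $c>0$ such that $v\ge ce^{-2Nt}$ in $\overline\Omega\times[0,T)$.*

*Proof.* Since $\phi$ is continuous and $\phi(0)=0$, there is $K>0$ with $\phi(\xi)\le\frac12+K\xi$ on $[0,M]$. Let
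$$
Y=-\ln v+2U+2Kv .
$$
Then $\partial_\nu Y=0$, and by (1) and (2),
$$
\begin{aligned}
Y_t-\Delta Y&=\Big(u-\frac{|\nabla v|^2}{v^2}\Big)+2\big(u\phi(v)-u+u_0\big)-2Kuv\\
&\le 2u\Big(\phi(v)-\frac12-Kv\Big)+2u_0\ \le\ 2N .
\end{aligned}
$$
The maximum principle gives $-\ln v\le Y\le\max Y(\cdot,0)+2Nt$. ∎

## 4. Proof of Theorem 1

It remains to prove that $T=\infty$. Suppose that $T<\infty$. By Lemma 1, $v$ takes its values in a compact subset of $(0,\infty)$. Hence there are constants $a_0,a_1$ with
$$
0<a_0\le a:=\phi(v)\le a_1\qquad\text{in }\overline\Omega\times[0,T).
$$
Constants in this section may depend on $T$. We write $[f]_\gamma=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\gamma$.

**Lemma 2.** *There is $\gamma\in(0,1)$ with $\sup_{t<T}[U(t)]_\gamma<\infty$.*

*Proof.* By (2),
$$
U_t-a_0\Delta U=(a-a_0)u+a_0u_0\ge0,\qquad U_t-a_1\Delta U=(a-a_1)u+a_1u_0\le a_1N .
$$
Set $U(t)=0$ for $t<0$. Comparison gives, for all $t<T$ and $\tau>0$,
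$$
S_{a_0\tau}U(t-\tau)\le U(t)\le S_{a_1\tau}U(t-\tau)+a_1N\tau . \tag{3}
$$
(For $0\le t<\tau$, this follows from $0\le U(t)\le a_1Nt$.)

Take $x\ne y$ in $\Omega$, and put $r=|x-y|$, $P=k_{a_1r^2}(x,\cdot)$ and $Q=k_{a_0r^2}(y,\cdot)$. By (F2), both $P$ and $Q$ are at least $cr^{-n}$ on $\Omega\cap B_r(x)$, a set of measure at least $cr^n$. Together with the upper bound in (F2), this gives $\delta\in(0,1)$ and $C_0\ge1$, depending only on $\Omega,a_0,a_1$, such that
$$
\int_\Omega\min\{P,Q\}\ge\delta,\qquad \int_\Omega(P+Q)(\xi)\,|\xi-x|\,d\xi\le C_0r .
$$
In particular, $(P-Q)_+$ and $(Q-P)_+$ have the same integral $m$, and $m\le1-\delta$.

Let $\gamma=\delta/(2C_0)$. Fix $T'<T$ and put $L=\sup_{t\le T'}[U(t)]_\gamma$, which is finite. For $t\le T'$ let $f=U(t-r^2)$. Since $s^\gamma\le1+\gamma s$ for $s\ge0$,
$$
f(\xi)-f(\eta)\le Lr^\gamma\Big(1+\gamma\,\frac{|\xi-x|+|\eta-x|}{r}\Big).
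$$
If $m>0$, it follows that
$$
\begin{aligned}
\int_\Omega(P-Q)f&=\frac1m\int_\Omega\!\int_\Omega(P-Q)_+(\xi)\,(Q-P)_+(\eta)\,\big(f(\xi)-f(\eta)\big)\,d\xi\,d\eta\\
&\le Lr^\gamma(m+\gamma C_0)\le\Big(1-\frac\delta2\Big)Lr^\gamma .
\end{aligned}
$$
If $m=0$, the final bound is trivial. Now (3) with $\tau=r^2$ yields
$$
U(x,t)-U(y,t)\le\int_\Omega(P-Q)f+a_1Nr^2\le\Big(1-\frac\delta2\Big)Lr^\gamma+a_1Nr^2 .
$$
Divide by $r^\gamma$ and take the supremum over $x,y,t$. This gives $L\le2\delta^{-1}a_1N(\operatorname{diam}\Omega)^{2-\gamma}$, independently of $T'$. ∎

**Lemma 3.** *With $\theta=\gamma/2$, the function $v$ has finite $C^{\theta,\theta/2}$ norm on $\overline\Omega\times[T/2,T)$.*

*Proof.* By (2), $S_\sigma u(s)=S_\sigma u_0+\partial_\sigma S_\sigma U(s)$. Also $\int_\Omega\partial_\sigma k_\sigma(x,\xi)\,d\xi=0$. So Lemma 2 and (F2) give, for $0\le s<T$ and $0<\sigma\le T$,
$$
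(S_\sigma u(s))(x)\le N+\int_\Omega\partial_\sigma k_\sigma(x,\xi)\,\big(U(\xi,s)-U(x,s)\big)\,d\xi\le C\sigma^{\theta-1}.
$$
Since $0\le uv\le Mu$, Duhamel's formula gives, for $0\le t_0<t<T$,
$$
0\le S_{t-t_0}v(t_0)-v(t)=\int_{t_0}^tS_{t-s}(uv)(s)\,ds\le C(t-t_0)^\theta . \tag{4}
$$

Let $x,y\in\overline\Omega$ and $T/2\le s\le t<T$, and put $\rho=|x-y|+\sqrt{t-s}$. As $v$ is bounded, we may assume $0<\rho\le\min\{1,T/2\}$. Put $t_0=s-\rho$ and $h(\cdot,\sigma)=S_{\sigma-t_0}v(t_0)$.

For $\sigma\in[s,t]$ we have $\rho\le\sigma-t_0\le2\rho$. Hence (4) and (F2) give
$$
|v-h|\le C\rho^\theta,\qquad|\nabla h|\le C\rho^{-1/2},\qquad|\partial_\sigma h|\le C\rho^{-1}\qquad\text{on }\overline\Omega\times[s,t].
$$
The points $x$ and $y$ can be joined in $\overline\Omega$ by a path of length at most $C|x-y|$. Since $\theta<\frac12$, we conclude that
$$
|v(x,t)-v(y,s)|\le C\big(\rho^\theta+\rho^{-1/2}|x-y|+\rho^{-1}(t-s)\big)\le C\rho^\theta .\qquad ∎
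$$

**End of the proof.** By Lemma 3, $a=\phi(v)$ is of class $C^{\theta,\theta/2}$ up to time $T$. We apply (F3) three times, on successively shorter intervals ending at $T$.

1. The equation $U_t=a\Delta U+au_0$ gives $U\in C^{2+\theta,1+\theta/2}$. Hence $u=u_0+\Delta U\in C^{\theta,\theta/2}$.
2. The equation $v_t=\Delta v-uv$ then gives $v\in C^{2+\theta,1+\theta/2}$. Hence $a_t=\phi'(v)v_t\in C^{\theta,\theta/2}$.
3. The function $z=au$ solves $z_t=a\Delta z+(a_t/a)z$, so $z\in C^{2+\theta,1+\theta/2}$.

Thus $v$ and $u=z/\phi(v)$ stay bounded in $C^2(\overline\Omega)$ as $t\nearrow T$. By Lemma 1, $1/v$ is bounded too. This contradicts (F1), so $T=\infty$. ∎

## 5. Proof of Theorem 2

Convexity enters only through the following lemma.

**Lemma 4.** *Let $\Omega$ be convex, and let $w\in C^2(\overline\Omega)$ be positive with $\partial_\nu w=0$. Then $g=|\nabla w|^2/w$ satisfies*
$$
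\|g\|_2\le3\|\Delta w\|_2,\qquad-\frac{n-1}{n+2}\|\Delta w\|_2^2\le\int_\Omega g\,\Delta w\le3\|\Delta w\|_2^2 .
$$

*Proof.* Write $X=\|\Delta w\|_2$, $G=\|g\|_2$ and $I=\int_\Omega g\,\Delta w$. The matrix $B=\nabla w\otimes\nabla w/w$ satisfies $|B|=\operatorname{tr}B=g$. Expanding $\int_\Omega\operatorname{div}(g\nabla w)=0$ gives
$$
G^2=I+2\int_\Omega D^2w:B . \tag{5}
$$
By Cauchy–Schwarz and (F4), $G^2\le3GX$. Hence $G\le3X$ and $I\le GX\le3X^2$.

Next apply $(\operatorname{tr}A)^2\le n|A|^2$ to $A=D^2w-B$, and use (5) and (F4):
$$
X^2-2I+G^2\le n\int_\Omega|D^2w-B|^2=n\big(\|D^2w\|_2^2+I\big)\le n(X^2+I).
$$
Thus $(n+2)I\ge-(n-1)X^2$. ∎

Now assume the hypotheses of Theorem 2. From here on, constants do not depend on time. Since $\phi(0)=0$ and $\phi$ has order $\alpha\ge1$,
$$
c\,\xi^\alpha\le\phi(\xi)\le C\xi,\qquad|\phi'(\xi)|\le C\xi^{\alpha-1}\qquad\text{for }0<\xi\le M .
$$
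Put
$$
z=u\phi(v),\qquad w=v^{\alpha/2},\qquad f=uw,\qquad g=\frac{|\nabla w|^2}{w}=\frac{\alpha^2}4\,v^{\frac\alpha2-2}|\nabla v|^2 .
$$

**Step 1: $f$ and $z$ lie in $L^2(\Omega\times(0,\infty))$.** Integrating the equation for $v$ gives $\int_0^\infty\!\int_\Omega uv\le\int_\Omega v_0$. So by (2),
$$
\begin{aligned}
\int_0^t\!\!\int_\Omega u^2\phi(v)&=\int_0^t\!\!\int_\Omega(u_0+\Delta U)\,U_t
=\int_0^t\!\!\int_\Omega u_0\,u\phi(v)-\frac12\|\nabla U(t)\|_2^2\\
&\le CN\int_0^t\!\!\int_\Omega uv\le C .
\end{aligned}
$$
The claim follows because $f^2+z^2\le Cu^2\phi(v)$.

**Step 2: the bounds for $v$.** The chain rule gives
$$
w_t=\Delta w+\kappa g-\frac\alpha2f,\qquad\kappa=\frac2\alpha-1\in\Big(-\frac13,1\Big].
$$
Testing with $-\Delta w$, we obtain
$$
\frac12\frac d{dt}\|\nabla w\|_2^2+\|\Delta w\|_2^2+\kappa\int_\Omega g\,\Delta w=\frac\alpha2\int_\Omega f\,\Delta w .
$$
By Lemma 4, the second and third terms on the left add up to at least $c_0\|\Delta w\|_2^2$, where $c_0=\min\{\frac3{n+2},\,1+3\kappa\}>0$. Young's inequality then gives
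$$
\frac d{dt}\|\nabla w\|_2^2+c_0\|\Delta w\|_2^2\le C\|f\|_2^2 .
$$
By Step 1 and Lemma 4, $\sup_{t>0}\|\nabla w(t)\|_2<\infty$ and $g\in L^2(\Omega\times(0,\infty))$. Since $g^2=\frac{\alpha^4}{16}v^{\alpha-4}|\nabla v|^4$, these are the two claimed bounds for $v$.

**Step 3: the bounds for $u$.** Since $u_t=\Delta z$ and $\ln u=\ln z-\ln\phi(v)$,
$$
\begin{aligned}
\frac d{dt}\int_\Omega u\ln u&=-\int_\Omega\frac{|\nabla z|^2}z+\int_\Omega\nabla z\cdot\nabla\ln\phi(v)\\
&\le-\frac12\int_\Omega\frac{|\nabla z|^2}z+\frac12\int_\Omega u\,\frac{\phi'(v)^2}{\phi(v)}|\nabla v|^2 .
\end{aligned}
$$
The last integrand is at most $Cuv^{\alpha-2}|\nabla v|^2$, a constant multiple of $fg$. By Steps 1 and 2, $fg$ is integrable over $\Omega\times(0,\infty)$. As $u\ln u\ge-1/e$, we obtain
$$
\sup_{t>0}\int_\Omega u\ln u<\infty,\qquad\int_0^\infty\!\!\int_\Omega\frac{|\nabla z|^2}z<\infty .
$$
Finally, Young's inequality gives
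$$
|\nabla z|^{4/3}=\Big(\frac{|\nabla z|^2}z\Big)^{2/3}(z^2)^{1/3}\le\frac{|\nabla z|^2}z+z^2 ,
$$
and the right-hand side is integrable over $\Omega\times(0,\infty)$. ∎

## 6. Deduction of Theorem W

Take the solution from Theorem 1, with the original initial time. It has the required signs and conserved mass, and $v$ is bounded.

On any bounded interval $[0,T]$, the values of $v$ lie in a compact subset of $(0,\infty)$. Hence $u$, $v$ and $u\phi(v)$ are bounded there in $W^{1,q}(\Omega)\subset L^\infty(\Omega)$. This gives $v\in L^\infty_{loc}([0,\infty);W^{1,2}(\Omega))$. It also gives both bounds in (a), because $p<q$.

Testing the equation for $v$ with $-\Delta v$ gives
$$
\frac d{dt}\|\nabla v\|_2^2+\|\Delta v\|_2^2\le\|uv\|_2^2 .
$$
So $v\in L^2_{loc}([0,\infty);W^{2,2}(\Omega))$ by elliptic regularity.

The weak formulation follows by testing (1) over $\Omega\times(\varepsilon,\infty)$, integrating by parts and letting $\varepsilon\searrow0$.

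Finally, for $\alpha\in[1,2]$ we have $|\nabla v|\le\frac2\alpha M^{1-\alpha/2}|\nabla v^{\alpha/2}|$, so Theorem 2 gives (b). ∎
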